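\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}
\title{Ramsey problem of fans: Below $5n$ and off the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}

A fan $F_n$ consists of $n$ triangles that share one vertex and are otherwise disjoint. Chen, Yu and Zhao conjectured that $R(F_n,F_n)\le 5n$, and DeBiasio and Wimbish recently proved that $(3+\sqrt3)n-O(1)\le R(F_n,F_n)\le(5+o(1))n$. We show that $R(F_n,F_n)\le(\frac{24}{5}+o(1))n$, which confirms the conjecture for all large $n$.

For fans of different sizes, we prove that $R(F_n,F_m)=3n+\sqrt{n^2+2m^2}+o(n)$ whenever $n\ge\frac{11}{10}m$. This determines the Ramsey number asymptotically except in a narrow window around the diagonal. Both proofs use a residual count.

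\section{Introduction}

For graphs $G$ and $H$, the Ramsey number $R(G,H)$ is the least $N$ such that every red/blue colouring of the edges of $K_N$ contains a red $G$ or a blue $H$. In such a colouring, $N_r(v)$ and $N_b(v)$ denote the red and the blue neighbourhood of a vertex $v$, and $d_r(v)$ and $d_b(v)$ denote their sizes.

The fan, or friendship graph, $F_n$ is obtained by joining a new vertex to every vertex of a matching with $n$ edges. So a graph is $F_n$-free exactly when each of its neighbourhoods has matching number less than $n$. The Tur\'an number of $F_n$ was studied by Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG}. The corresponding Ramsey problem goes back to Li and Rousseau \cite{LR}.

\begin{problem}\label{p1}
What is the value of $R(F_n,F_m)$ for $n\ge m$?
\end{problem}

Li and Rousseau \cite{LR} answered this for $m=1$. Lin and Li \cite{LL} answered it for $m=2$, and proved that $R(F_n,F_m)\le4n+2m$ for $n\ge m\ge2$. Zhang, Broersma and Chen settled the case in which $n$ is at least quadratic in $m$.

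\begin{theorem}[\cite{ZBC}]
If $n\ge\max\{m^2-\frac m2,\frac{11m}{2}-4\}$, then $R(F_n,F_m)=4n+1$.
\end{theorem}

The diagonal case has received the most attention. Chen, Yu and Zhao \cite{CYZ} proved that $\frac92n-5\le R(F_n,F_n)\le\frac{11}2n+6$, and Dvo\v{r}\'ak and Metrebian \cite{DM} lowered the upper bound to $\frac{31}{6}n+15$. Burr, Erd\H{o}s and Spencer \cite{BES} had shown that the Ramsey number of $n\ge2$ disjoint triangles is $5n$, which suggests the following conjecture.

\begin{conj}[\cite{CYZ}]\label{c1}
$R(F_n,F_n)\le5n$ for $n\ge 2$.
\end{conj}

To our knowledge, the best bounds so far are due to DeBiasio and Wimbish.

\begin{theorem}[\cite{DW}]
$(3+\sqrt3)n-O(1)\le R(F_n,F_n)\le(5+o(1))n$.
\end{theorem}

Their lower bound comes from determining the Ramsey number of a star versus a fan up to an additive constant. Our first result improves their upper bound and proves Conjecture \ref{c1} for all large $n$.

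\begin{theorem}\label{main1}
$R(F_n,F_n)\le\big(\frac{24}{5}+o(1)\big)n$.
\end{theorem}

Our second result answers Problem \ref{p1} asymptotically as soon as one fan is ten per cent larger than the other. In this range the construction of \cite{DW} is asymptotically optimal.

\begin{theorem}\label{main2}
If $n\ge\frac{11}{10}m$, then
\[
R(F_n,F_m)=3n+\sqrt{n^2+2m^2}+o(n),
\]
where the error term is uniform in $m$.
\end{theorem}

Our argument loosely resembles the method used by Liu and Miao \cite{LM} for non-bipartite book-free graphs. They cut the graph at the neighbourhood of an extremal vertex, and show that a matching inside one side forces many missing edges across the cut. They then add a residual index for each vertex and test the total against the eigen-equation. We also cut at an extremal vertex, and use matching numbers to force the colour of most edges across the cut. Each vertex of a certain clique has a bounded residue, which must pay for these edges and for the structure of its own neighbourhood. The order of the graph takes the place of the eigenvalue. The idea of finding cliques in large neighbourhoods through the Tutte--Berge formula is taken from the earlier work on fans \cite{CYZ,DM,DW}.

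Section 2 reduces the problem to colourings with a rigid local structure and develops the counting lemmas. Section 3 proves Theorems \ref{main1} and \ref{main2}.

\section{Preliminaries}

We use K\"onig's theorem, that the matching number of a bipartite graph equals its vertex cover number, and the following form of the Tutte--Berge formula.

\begin{lemma}[\cite{LP}]\label{TB}
If a graph $G$ has matching number at most $k$, then there is a set $S\subseteq V(G)$ with $|S|+\sum_K\lfloor|K|/2\rfloor\le k$, where $K$ runs over the components of $G-S$.
\end{lemma}

The next bound is due to DeBiasio and Wimbish. We include a construction for completeness.

\begin{lemma}[\cite{DW}]\label{low}
For $n\ge m\ge 1$, we have $R(F_n,F_m)\ge3n+\sqrt{n^2+2m^2}-O(1)$.
\end{lemma}
\begin{proof}
We may assume $n\ge10$. Put $x_0=n-m+\sqrt{n^2+2m^2}$ and $y_0=mx_0/(x_0+m)$. Then $x_0+2y_0=2n+m$ and $2x_0+2y_0=3n+\sqrt{n^2+2m^2}$. Let $k=m-1$, $x=\lfloor x_0\rfloor-3$ and $y=\lfloor kx/(x+k)\rfloor$. We have $x\ge k$, $y_0-O(1)\le y\le y_0$ and $k-2<y+ky/x\le k$.

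Take disjoint sets $X_1,X_2$ of size $x$ and $Y_1,Y_2$ of size $y$. Colour blue all edges between $X_1$ and $X_2\cup Y_2$, and all edges between $X_2$ and $Y_1$. Join each vertex of $Y_i$ in blue to $k$ vertices of $X_i$, spreading these edges as evenly as possible over $X_i$. Colour all other edges red.

In the blue neighbourhood of a vertex of $Y_i$, the blue edges are covered by $k$ vertices of $X_i$. In that of a vertex of $X_i$, they are covered by at most $y+\lceil ky/x\rceil\le k$ vertices of $Y_1\cup Y_2$. So there is no blue $F_m$. Every red degree is at most $x+2y-k+1\le2n-1$, so there is no red $F_n$.
\end{proof}

For the upper bounds it is convenient to colour loops as well. Let $p$ and $q$ be positive integers. A \emph{$(p,q)$-colouring} of a finite set $V$ is a symmetric red/blue colouring of $V\times V$ in which every $v\in V$ satisfies the following.
\begin{itemize}
\item $N_r(v)$ has a partition $S\cup C\cup I$ such that $2|S|+|C|\le2p$ and all pairs in $I\times(I\cup C)$ are blue.
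\item $N_b(v)$ has a partition $S\cup C\cup I$ such that $2|S|+|C|\le2q$ and all pairs in $I\times(I\cup C)$ are red.
\end{itemize}
Here $v$ lies in its own neighbourhood in the colour of its loop, so $d_r(v)+d_b(v)=|V|$. A set $X$ is a \emph{red clique} if all pairs in $X\times X$, including loops, are red. Blue cliques are defined likewise. In particular, a red clique and a blue clique are always disjoint.

\begin{lemma}\label{red}
For every $\varepsilon>0$ there are $M\ge1/\varepsilon$ and $N_0$ with the following property. If $N\ge N_0$ and $K_N$ has a colouring with no red $F_n$ and no blue $F_m$, then an $M$-set has a $(p,q)$-colouring for all integers $p\ge(n/N+\varepsilon)M$ and $q\ge(m/N+\varepsilon)M$.
\end{lemma}
\begin{proof}
For each vertex $v$, apply Lemma \ref{TB} to the red graph on $N_r(v)$ to obtain $S$. Let $C$ be the union of the components with more than $\sqrt N$ vertices, and let $I$ be the union of the others. Then $2|S|+|C|\le2n+\sqrt N$, and each vertex of $I$ has fewer than $\sqrt N$ red neighbours in $I\cup C$. Do the same for blue.

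Choose $M$ vertices independently and uniformly at random, and let $X$ be the set they form. With probability $1-O(M^3/\sqrt N)$ they are distinct, and for each $v\in X$ and each colour, no edge of that colour joins $I\cap X$ to $(I\cup C)\cap X$. Assume $1/\sqrt N\le\varepsilon/2$. By Hoeffding's inequality, with probability at least $1-2Me^{-\varepsilon^2M/8}$, every $v\in X$ satisfies
\[
2|S\cap X|+|C\cap X|\le(2n/N+\varepsilon)M
\]
for red, and the same with $m$ for blue. If $M$ is large and then $N$ is large, some $X$ has both properties. Restrict everything to $X$.

It remains to colour the loops. Greedily remove from $X$ red complete subgraphs with at least $\sqrt M$ vertices, for as long as possible. Give the removed vertices red loops and the others blue loops. A monochromatic complete subgraph then has at most $\sqrt M$ vertices whose loop has the other colour. In each partition, move these vertices from $I$ to $S$, and add $v$ to $S$ if $v$ now lies in that neighbourhood. This increases $2|S|+|C|$ by at most $2\sqrt M+2\le\varepsilon M$.
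\end{proof}

For the rest of this section, fix a $(p,q)$-colouring of a set of size
\[
N=2p+2q+E,\qquad E>0.
\]
We assume no order between $p$ and $q$. Hence every definition and statement has a twin, obtained by exchanging the colours and exchanging $p$ with $q$.

The \emph{excesses} of $v$ are $e_r(v)=d_r(v)-2p$ and $e_b(v)=d_b(v)-2q$. Their sum is $E$. We fix the partitions as follows. If $e_b(v)\le0$, we take $S=I=\varnothing$ in $N_b(v)$. If $e_b(v)>0$, we move vertices from $I$ to $C$ until $2|S|+|C|=2q$. We treat $N_r(v)$ in the same way.

Suppose that $e=e_b(v)>0$, and let $S\cup C\cup I$ be the partition of $N_b(v)$. Put $L=I\cup C$. We call $(I,L)$ the \emph{red split generated by $v$}. Its \emph{core} $I$ is a red clique which is completely red to $L$. With $s=|S|$, we define its \emph{size} $x$, its \emph{residue} $a$ and its \emph{strength} $\tau$ by
\begin{equation}\label{par}
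x=|I|=e+s,\qquad a=2p-|L|=2p-2q-e+s,\qquad \tau=x-a=2e+2q-2p.
\end{equation}
Since $x\le|L|$, we have
\begin{equation}\label{bd}
x+|L|=2p+\tau,\qquad x\le p+\tau/2,\qquad a\le p-\tau/2.
\end{equation}
If $v$ generates both a red and a blue split, then they are disjoint and their strengths add up to $2E$.

For a vertex $y$, we write $S_y\cup C_y\cup I_y$ for the partition of its neighbourhood \emph{in the colour of its loop}. Let $e_y$ be its excess in that colour, and put $s_y=|S_y|$ and $L_y=I_y\cup C_y$. If $e_y>0$, then $(I_y,L_y)$ is a split of the opposite colour, and we denote its parameters by $x_y,a_y,\tau_y$.

A vertex $y$ in the core $I$ of a split \emph{rises} if $I\subseteq S_y$. The split is \emph{stable} if no vertex of its core rises.

\begin{lemma}\label{dich}
Let $(I,L)$ be a red split and let $y\in I$.

\noindent(i) If $y$ does not rise, then $L\subseteq S_y\cup C_y$, and
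\begin{equation}\label{res}
s_y+|N_r(y)\setminus(L\cup I_y)|\le a.
\end{equation}

\noindent(ii) If $y$ rises, then $e_y>0$ and $x\le s_y\le p$. Moreover, with $\delta_y=|N_r(y)\setminus L|$,
\[
e_y=\delta_y-a,\qquad x_y=s_y-a+\delta_y,\qquad |I_y\cap L|\ge s_y-a\ge\tau.
\]
\end{lemma}
\begin{proof}
Note that $L\subseteq N_r(y)$. In (i), take $u\in I\setminus S_y$. Its loop is red, so $u\in C_y$. Thus $u$ is blue to $I_y$ and red to $L$, which gives $L\cap I_y=\varnothing$. Now (\ref{res}) follows from $s_y+|S_y\cup C_y|\le2p$.

In (ii), we have $e_y>0$ because $S_y\neq\varnothing$. Also $d_r(y)=2p-a+\delta_y$ and $x_y=e_y+s_y$, and at most $\delta_y$ vertices of $I_y$ lie outside $L$.
\end{proof}

We shall use the following consequences without further comment. A red split is stable if $x>p$, or if no split has larger size. If $a<0$, then every vertex of the core rises. A stable split has $x\ge\tau$, while an unstable red split yields a blue split of size at least $\tau$.

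\begin{lemma}\label{count}
Let $(I,L)$ be a stable red split with $\eta=\min_{y\in I}e_y>0$. Let $Z=\bigcup_{y\in I}I_y$, and let $\bar s$ be the mean of $s_y$ over $y\in I$. Then $0<\bar s\le a$ and
\[
|Z|\ge x+\eta x/\bar s.
\]
The set $Z$ is disjoint from $L$ and from every red clique, and each of its vertices has at most $a$ red neighbours in $I$.
\end{lemma}
\begin{proof}
Each $y\in I$ is red to the nonempty set $I_y$, so $y\in S_y$. With (\ref{res}) this gives $0<s_y\le a$. If $z\in I_y$, then $z$ has a blue loop, $z\notin L$, and all red neighbours of $z$ in $I$ lie in $S_y$. In particular, $z\in I_u$ holds for at most $s_y$ vertices $u\in I$. Hence $\sum_{y:\,z\in I_y}1/s_y\le1$ for every $z\in Z$. Summing over $z$ gives
\[
|Z|\ge\sum_{y\in I}\frac{s_y+e_y}{s_y}\ge x+\frac{\eta x}{\bar s}.\qedhere
\]
\end{proof}

Next we compare a red clique $I$ with a blue clique $J$. A vertex $u\in I$ is \emph{$\kappa$-bounded} towards $J$ if there are sets $Z_u\subseteq N_r(u)\cap J$ and $T_u\subseteq I$ such that $Z_u$ is completely blue to $I\setminus T_u$ and
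\[
|N_r(u)\cap J|-|Z_u|+|T_u|\le\kappa.
\]
The twin definition applies to the vertices of $J$. Taking $Z_u=T_u=\varnothing$ shows that $u$ is $|N_r(u)\cap J|$-bounded. If $(I,L)$ is a red split and $u\in I$ does not rise, then we may take $Z_u=I_u\cap J$ and $T_u=S_u\cap I$. By (\ref{res}),
\begin{equation}\label{kap}
u\text{ is }(a+|J\cap L|)\text{-bounded towards }J,\qquad\text{and}\qquad a+|J\cap L|\le2p-x.
\end{equation}

\begin{lemma}\label{cross}
Let $I$ be a nonempty red clique and $J$ a nonempty blue clique. If every vertex of $I$ is $\kappa$-bounded towards $J$, and every vertex of $J$ is $\kappa'$-bounded towards $I$, then $\kappa+\kappa'\ge\min\{|I|,|J|\}$.
\end{lemma}
\begin{proof}
Suppose not. If all the sets $Z_w$ were empty, then counting red and blue pairs would give $|I||J|\le\kappa|I|+\kappa'|J|<|I||J|$. So by symmetry we may assume that $Z_{w_0}\ne\varnothing$ for some $w_0\in I$.

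Let $u\in I$ and $j\in Z_u$, and let $r$ be the number of red neighbours of $j$ in $I$. These neighbours all lie in $T_u$, and
\[
|Z_j|\ge|I|-r-\kappa'+|T_j|.
\]
Hence $|Z_j|+r>\kappa\ge|T_u|$. As $Z_j$ consists of blue neighbours of $j$, some vertex of $Z_j$ lies outside $T_u$. This vertex is blue to $Z_u$ and red to $J\setminus T_j$, so $Z_u\subseteq T_j$. We have shown that
\[
Z_j\neq\varnothing,\qquad |T_j|\ge|Z_u|,\qquad |Z_j|\ge|I|-\kappa'-|T_u|+|T_j|.
\]
The twin statement also holds.

We can therefore choose $w_{i+1}\in Z_{w_i}$ for $i=0,1,2$. Writing $t_i=|T_{w_i}|$, we obtain
\[
t_2\ge|I|-\kappa'-t_0+t_1\qquad\text{and}\qquad t_3\ge|J|-\kappa-t_1+t_2.
\]
Add these and use $t_0\le\kappa$ and $t_3\le\kappa'$. This gives $2(\kappa+\kappa')\ge|I|+|J|$, a contradiction.
\end{proof}

The last lemma of this section is tight for the colouring in Lemma \ref{low}, up to rounding.

\begin{lemma}\label{two}
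Let $(I_1,L_1)$ and $(I_2,L_2)$ be stable red splits with $L_1\cap L_2=\varnothing$. Suppose that their generators have blue excesses $e_1,e_2\ge E$, and that $\tau_1,\tau_2>\max\{p,q\}$. Then $N\le3p+\sqrt{p^2+2q^2}$.
\end{lemma}
\begin{proof}
By (\ref{bd}), $a_1+a_2<p<\tau_i$. By (\ref{res}), each vertex of $I_i$ has at most $a_i$ red neighbours in the other core.

Let $z\notin L_1\cup L_2$ have $b_i$ blue and $r_i$ red neighbours in $I_i$. Put $w_i(z)=r_i/(x_i-q)$ if $r_i>a_i$, and $w_i(z)=0$ otherwise. We show that $w_1(z)+w_2(z)\ge1$. If $b_i\le q$ for some $i$, then $r_i\ge x_i-q>a_i$ and $w_i(z)\ge1$.

Now let $b_1,b_2>q$. Every blue edge in $N_b(z)$ has an end in $S$ or both ends in $C$, so a blue matching there has at most $q$ edges. By K\"onig's theorem, we can delete at most $q$ vertices from $N_b(z)\cap(I_1\cup I_2)$ so that the remaining parts of $I_1$ and $I_2$ are completely red to each other. Both parts are nonempty, so $b_1+b_2\le q+a_1+a_2$. It follows that $b_i<a_1+a_2<\tau_i$, that is, $r_i>a_i$. Therefore
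\[
w_1(z)+w_2(z)=2-\sum_{i=1}^2\frac{b_i-q}{x_i-q}\ge2-\frac{a_1+a_2-q}{\min\{x_1,x_2\}-q}\ge1.
\]

A vertex with $r_i>a_i$ lies in no $I_u$ with $u\in I_i$. So (\ref{res}) gives $\sum_zw_i(z)\le x_ia_i/(x_i-q)$, and
\[
N\le\sum_{i=1}^2\Big(2p-a_i+\frac{x_ia_i}{x_i-q}\Big)=4p+\sum_{i=1}^2\frac{qa_i}{a_i+\tau_i-q}.
\]
The last fraction increases with $a_i$, and $a_i\le p-\tau_i/2=2p-q-e_i$. Hence it is at most $q(2p-q-e_i)/e_i\le q(2p-q-E)/E$. Substituting $N=2p+2q+E$, we get $(E+2q-p)^2\le p^2+2q^2$, which is the required bound.
\end{proof}

\section{Proofs}

Both main theorems follow from a statement about $(p,q)$-colourings.

\begin{theorem}\label{fin}
Suppose that a set of size $N$ has a $(p,q)$-colouring.

\noindent(i) If $p=q$, then $N<\frac{24}5p$.

\noindent(ii) If $p\ge\frac{11}{10}q$, then $N\le3p+\sqrt{p^2+2q^2}$.
\end{theorem}

Suppose that we have a counterexample. All inequalities of Section 2 are homogeneous, so from now on we measure cardinalities in units of $\max\{p,q\}$. In both cases $p=1\ge q$ and $E>1-2q+\sqrt{1+2q^2}$. The right-hand side decreases in $q$ and exceeds $\frac45$ at $q=\frac{10}{11}$. We also have $\sqrt{1+2q^2}-q\ge1/\sqrt2$ and $\sqrt{q^2+2}-\sqrt{1+2q^2}\le1-q$. Consequently,
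\begin{equation}\label{hyp}
\begin{gathered}
\max\{p,q\}=1,\qquad E\ge\tfrac45,\qquad E>|p-q|+\tfrac7{10},\\
N>3p+\sqrt{p^2+2q^2},\qquad N>3q+\sqrt{q^2+2p^2}.
\end{gathered}
\end{equation}
The next three lemmas use only (\ref{hyp}), which is symmetric in the colours. So their twins hold as well. By (\ref{par}) and (\ref{hyp}),
\begin{equation}\label{light}
\text{if $e_r(v)\le0$, then $v$ generates a red split with $e\ge E$ and $\tau>\tfrac75$.}
\end{equation}

We first examine an unstable split generated by a vertex of a stable core.

\begin{lemma}\label{unst}
Let $(I,L)$ be a stable red split. Suppose that $y\in I$ generates an unstable red split $(I',L')$ with residue $a'$ and strength $\tau'>q$. Then $a'\le p-\tau'$, and
\[
a\ge2p-2q-2a'\qquad\text{or}\qquad\tau\le2q-p+a'.
\]
\end{lemma}
\begin{proof}
Let $w\in I'$ rise, and put $\delta=|N_r(w)\setminus L'|$. By Lemma \ref{dich}, $a'=|I'|-\tau'\le p-\tau'$. The blue split $(I_w,L_w)$ has $x_w\ge\tau'>q$, so it is stable. Its strength is
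\[
\tau_w=2(\delta-a')+2p-2q.
\]
We have $L\subseteq N_r(y)$ and $L'\subseteq N_b(y)$, so $|L\cap L_w|\le\delta$. The sets $I_w\cap L$ and $I\cap L_w$ are disjoint subsets of $L\cap L_w$. Thus (\ref{kap}) and Lemma \ref{cross} give $a+a_w+\delta\ge\min\{x,x_w\}$.

If $x_w\le x$, then $a\ge\tau_w-\delta\ge2p-2q-2a'$. Otherwise
\[
\tau\le a_w+\delta\le q-\tau_w/2+\delta=2q-p+a'.\qedhere
\]
\end{proof}

This allows us to bound the strength of all stable splits.

\begin{lemma}\label{strong}
Every stable split has strength less than $\frac65$.
\end{lemma}
\begin{proof}
Suppose that $(I,L)$ is a stable red split with $\tau\ge\frac65$. By (\ref{bd}), $a\le\frac25$, so $x\ge4a$. Choose $y\in I$ with $\eta=e_y$ minimum.

\medskip\noindent{\bf Case 1.} $\eta>0$.\medskip

Let $S'\cup C'\cup I'$ be the partition of $N_b(y)$. Then $|I'|\ge|S'|+E-\eta$, even if $e_b(y)\le0$. The sets $L$, $I'$ and $Z$ are pairwise disjoint. So Lemma \ref{count} gives $N\ge2p+\tau+4\eta+|I'|$, and hence
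\[
|S'|\le2q-\tfrac65-3\eta.
\]
In particular $\eta\le\frac13(2q-\frac65)<E$, so $y$ generates a red split. By (\ref{par}), its strength $\tau'=2E-2\eta+2q-2p$ and its residue $a'$ satisfy
\[
\tau'-q\ge\tfrac{12}5-\tfrac q3-2p>0,\qquad a'=2p-2q-E+\eta+|S'|\le2p-2-2\eta<0.
\]
This split is therefore unstable, and Lemma \ref{unst} applies. Its second alternative gives $\tau\le2q+p-2\le1$, which is false. So $a\ge2p-2q-2a'$. The two upper bounds on $a'$ now give
\[
a\ge4-2p-2q+4\eta\qquad\text{and}\qquad a\ge2\tau'-2q=4E-4\eta+2q-4p.
\]
Adding them yields $2a\ge4+4E-6p\ge\frac65$, a contradiction.

\medskip\noindent{\bf Case 2.} $\eta\le0$.\medskip

By (\ref{light}), $y$ generates a red split $(I',L')$ with $e_b(y)\ge E$ and $\tau'>\frac75$. If it is unstable, then Lemma \ref{unst} gives $a\ge2\tau'-2q>\frac45$ or $\tau\le2q-\tau'<\frac35$. Both are false, so it is stable.

Now repeat the whole argument with $(I',L')$ in place of $(I,L)$. Case 1 is again impossible. So some vertex of $I'$ has blue excess at least $E$ and generates a stable red split $(I'',L'')$ of strength greater than $\frac75$. Since $L'\cap L''=\varnothing$, Lemma \ref{two} contradicts (\ref{hyp}).
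\end{proof}

By Lemma \ref{strong} and (\ref{bd}), a stable red split has size less than $p+\frac35$. An unstable red split has size at most $p$. Hence
\begin{equation}\label{small}
\text{every split has size and strength less than }\tfrac85\le2E.
\end{equation}
Call a split \emph{large} if its size exceeds $1$, or if no split has larger size. Large splits exist, and they are stable. The following residual count is the main step of the proof.

\begin{lemma}\label{key}
Let $(I,L)$ be a large red split, and put $\eta=\min_{y\in I}e_y$ and $\xi=\max\{\frac15,\,2p-q-E\}$. Then $\eta<\frac23\xi$. If $2p-q-E\le\frac1{55}$, then $\eta<\frac1{11}$.
\end{lemma}
\begin{proof}
We may assume that $\eta>0$. Let $v$ generate $(I,L)$. By (\ref{light}) and Lemma \ref{strong}, $e_r(v)>0$. So $v$ also generates a blue split $(B,D)$, and $D\cap L=\varnothing$. Denote its size, residue and strength by $b$, $a'$ and $\tau'=2E-\tau$. By (\ref{small}),
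\[
\tau>0\qquad\text{and}\qquad\tau'-a=2E-x>0.
\]
For $j\in B$, let $\beta_j$ be the number of blue neighbours of $j$ in $I$. The word ``rises'' refers to $(B,D)$ throughout this proof.

\begin{claim}\label{cl1}
If $j\in B$ rises, then $\beta_j\le q-b$, $|I_j\cap D|\ge\tau'+2\beta_j$ and $2\beta_j<\tau$.
\end{claim}
\begin{proof}
By Lemma \ref{dich}(ii), the red clique $I_j\cap D$ has size at least $\tau'>a$. A vertex $u\in I\cap L_j$ would be red to all of this clique, which is disjoint from $L\cup I_u$. That contradicts (\ref{res}). So all blue neighbours of $j$ in $I$ lie in $S_j$, and $b+\beta_j\le s_j\le q$.

Of the $\delta_j$ vertices in $N_b(j)\setminus D$, at least $\beta_j$ lie outside $I_j$. Hence
\[
|I_j\cap D|\ge x_j-\delta_j+\beta_j=s_j-a'+\beta_j\ge\tau'+2\beta_j.
\]
Finally, $x_j<2E$ gives $2\beta_j<\tau$.
\end{proof}

\begin{claim}\label{cl2}
We have $b\le x$, and $\beta=\max_{j\in B}\beta_j$ is attained at a vertex $j_0$ that rises.
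\end{claim}
\begin{proof}
By (\ref{kap}), each vertex of $I$ is $a$-bounded towards $B$, and each vertex of $B$ that does not rise is $a'$-bounded towards $I$.

Suppose that $b>x$. Since $(I,L)$ is large, we have $b>x>1$, so $(B,D)$ is stable. Lemma \ref{cross} gives $a'\ge x-a=\tau$. Then $b=a'+\tau'\ge2E$, contrary to (\ref{small}). Hence $b\le x$.

Every $j\in B$ is $\beta_j$-bounded towards $I$, and $a'=b-\tau'<b-a$. So by Lemma \ref{cross}, some rising vertex $j_1$ has $\beta_{j_1}\ge b-a>a'$. Together with Claim \ref{cl1}, this gives $2b\le q+a$, and therefore $2a'\le q+a-2\tau'$.

Now let $j\in B$ be a vertex that does not rise, and suppose that $u\in I\cap I_j$. Then $u$ is red to $L$ and to $D\setminus S_j$, where $s_j\le a'$. So
\[
d_r(u)\ge(2p-a)+(2q-2a')\ge2p+q+2(2E-x).
\]
As $x<p+\frac35$, the vertex $u$ generates a blue split of strength
\[
2e_r(u)+2p-2q\ge2p+8E-4x>4-2p\ge2,
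\]
contrary to (\ref{small}). Thus $I\cap I_j=\varnothing$, and the twin of (\ref{res}) gives $\beta_j\le a'<\beta_{j_1}$.
\end{proof}

Each vertex of $B$ has at least $x-\beta>x-\tau=a$ red neighbours in $I$. So $B$ is disjoint from the set $Z$ of Lemma \ref{count}. By (\ref{res}), every $u\in I$ satisfies $s_u+|N_r(u)\cap B|\le a$. Averaging over $u$ gives
\[
0<\bar s\le\ell:=a-b+b\beta/x.
\]
The sets $L$, $Z$, $B$ and $I_{j_0}\cap D$ are pairwise disjoint. By Lemma \ref{count} and Claim \ref{cl1},
\[
N\ge2p+\tau+\eta x/\ell+b+\tau'+2\beta.
\]
Since $\tau+\tau'=2E$, this says that
\begin{equation}\label{eta}
\eta\le\ell H/x,\qquad\text{where } H=2q-E-b-2\beta.
\end{equation}
In particular $H>0$.

It remains to estimate $\ell H/x$. We have $b\ge e_r(v)=\tau'/2+q-p$ and $a\le p-\tau/2$. Hence
\begin{equation}\label{ell}
\ell\le2p-q-E+b\beta/x,\qquad x=2E-\tau'+a\ge2E+2q-2p-2b+a.
\end{equation}
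From $b\le x$ we get $\ell\le a-b+\beta$. With the second inequality in (\ref{ell}), this gives
\[
x\ge H+\ell+3E-2p\ge H+\ell+\tfrac25.
\]
Put $d=\frac65-H$. Then $d\ge b+2\beta>0$, so $b\beta\le d^2/8$.

If $\ell\le\xi$, then
\[
\frac{\ell H}{x}\le\frac{\ell H}{H+\ell+\frac25}\le\frac{\xi H}{H+\xi+\frac25}\le\frac{\xi H}{H+\frac35}<\frac23\xi,
\]
where the last step uses $H<\frac65$. If $\ell>\xi$, then $x>H+\frac35$. The polynomial $15H^2-10H+\frac{24}5$ is always positive, so $dH\le\frac8{15}(H+\frac35)<\frac8{15}x$. By (\ref{ell}),
\[
\ell H\le\xi H+\frac{d^2H}{8x}\le\xi H+\frac d{15}\le\xi\Big(H+\frac d3\Big)=\frac23\xi\Big(H+\frac35\Big)<\frac23\xi x.
\]
In both cases (\ref{eta}) gives $\eta<\frac23\xi$.

Finally, assume that $2p-q-E\le\frac1{55}$. Since $(I,L)$ is large, either $x>1$ or $x\ge\max\{\tau,\tau'\}\ge E$. So $x\ge\frac45$. As $b+2\beta+H\le\frac65$, the inequality of arithmetic and geometric means gives $b\beta H\le\frac4{125}$. Therefore
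\[
\eta\le\frac{H}{55x}+\frac{b\beta H}{x^2}\le\frac1{55}+\frac1{20}<\frac1{11}.\qedhere
\]
\end{proof}

We can now finish the proof of Theorem \ref{fin}.

\medskip\noindent{\bf Proof of Theorem \ref{fin}.} We return to the convention $p=1\ge q$.

\medskip\noindent{\bf Case 1.} $q=1$.\medskip

Here $\xi=\frac15$ for both colours. Take a large split, say a red one. By Lemma \ref{key}, some vertex has red excess less than $\frac2{15}$. This vertex generates a red split of strength greater than $2E-\frac4{15}\ge\frac43$. By Lemma \ref{strong} that split is unstable, so there is a blue split of size $x'>\frac43$.

This blue split is large. The twin argument therefore gives a red split of size $x>\frac43$. Both are stable, so (\ref{kap}) and Lemma \ref{cross} give
\[
(2-x)+(2-x')\ge\min\{x,x'\}>\tfrac43,
\]
a contradiction.

\medskip\noindent{\bf Case 2.} $q\le\frac{10}{11}$.\medskip

Put $\theta=1-q\ge\frac1{11}$. Suppose first that there is a large blue split. Since $2q-p-E\le\frac1{55}$, the twin of Lemma \ref{key} gives a vertex of blue excess less than $\frac1{11}$. It generates a blue split of strength greater than $2E-\frac2{11}+2\theta\ge2E$, contrary to (\ref{small}).

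So all large splits are red. In particular, every red split of strength greater than $1$ is stable, and hence large.

Choose a large red split $(I,L)$ with $\tau$ maximum, and choose $y\in I$ with $\eta=e_y$ minimum. By (\ref{hyp}), $\xi<\frac3{10}$, so Lemma \ref{key} gives $\eta<\frac15$. The red split $(I',L')$ generated by $y$ has strength
\[
\tau'=2(E-\theta)-2\eta>1.
\]
It is thus stable and large, so $|I'|\ge\tau'$ and $\tau\ge\tau'>1$. By Lemma \ref{strong} and (\ref{light}), $\eta>0$. By (\ref{bd}), $a<\frac12$, so $x>3a$.

Applying Lemma \ref{count} to the disjoint sets $L$, $Z$ and $I'$, we find
\[
4-2\theta+E=N\ge2+\tau+3\eta+|I'|\ge2+2\tau'+3\eta=2+4E-4\theta-\eta.
\]
Hence $\eta\ge E+2(E-\theta)-2>\frac15$, a contradiction. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorems \ref{main1} and \ref{main2}.}
Fix $\varepsilon>0$ and let $n$ be large. Suppose that $N\ge n$ and that $K_N$ has a colouring with no red $F_n$ and no blue $F_m$. Take $M$ from Lemma \ref{red}, and put $q=\lceil(m/N+\varepsilon)M\rceil$.

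If $n=m$, take $p=q$. Theorem \ref{fin}(i) gives $1<\frac{24}5(n/N+2\varepsilon)$. Since $\varepsilon$ is arbitrary, Theorem \ref{main1} follows.

If $n\ge\frac{11}{10}m$, take $p=\max\{\lceil(n/N+\varepsilon)M\rceil,\lceil\frac{11}{10}q\rceil\}$. Then $p/M=n/N+O(\varepsilon)$ and $q/M=m/N+O(\varepsilon)$, with absolute implied constants. Theorem \ref{fin}(ii) gives
\[
1\le\frac{3n+\sqrt{n^2+2m^2}}{N}+O(\varepsilon).
\]
Together with Lemma \ref{low}, this proves Theorem \ref{main2}. \hfill$\Box$

\section{Concluding remarks}

We have not determined the asymptotics of the diagonal Ramsey number. Lemma \ref{low} and Theorem \ref{main1} place $R(F_n,F_n)/n$ between $3+\sqrt3-o(1)=4.732\ldots$ and $4.8+o(1)$. Our proof also says nothing about Conjecture \ref{c1} for small $n$.

Lemma \ref{two} gives the sharp constant for every ratio $p/q$. The loss near the diagonal comes from the condition $E\ge\frac45$, which is used in Lemmas \ref{strong} and \ref{key} and in the last step of Theorem \ref{fin}. We expect that the restriction in Theorem \ref{main2} is unnecessary.

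\begin{conj}
For all $n\ge m$, we have $R(F_n,F_m)=3n+\sqrt{n^2+2m^2}+o(n)$.
\end{conj}

By Theorem \ref{main2}, only the range $m\le n<\frac{11}{10}m$ remains.

\end{document}
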